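\documentclass[12pt, oneside]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title[No Debreu-type characterization]{Richter--Peleg representability has\\no Debreu-type characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
Debreu's theorem decides whether a complete preference has a utility function by a condition on countably many alternatives. We prove that no theorem of this kind exists for incomplete preferences. We construct two dominance orders on acts, one with a linear Richter--Peleg representation and the other with no Richter--Peleg representation at all, that cannot be told apart by inspecting countable sets of alternatives, even adaptively over $\omega_1$ rounds. They satisfy the same density, chain and Archimedean axioms, of any length and logical complexity, and they contain the same configurations of size $\aleph_1$. The proof uses only the usual axioms of set theory. Its main ingredient is a partial order that is not a countable union of antichains although each of its subsets of size $\aleph_1$ is. A definable version of the construction gives an $F_\sigma$ partial order on a Polish space, and a monotone Borel preference over two goods, whose representability those axioms cannot decide.
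\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

When can a preference be summarized by a number? For complete and transitive preferences the answer goes back to \citet{Debreu1954}: a utility function exists exactly when some countable set of alternatives has a member between the two sides of every strict comparison. Much of the value of this answer lies in its form. It mentions no function and no auxiliary space, only the preference and countably many of the alternatives being ranked.

Once completeness is dropped, the usual substitute for a utility function is a \textit{Richter--Peleg representation}, a real function that respects indifference and strict preference and is unconstrained on incomparable pairs \citep{Aumann1962,Richter1966,Peleg1970}. Debreu's condition remains sufficient for such a function to exist, but it is no longer necessary.

Necessary and sufficient conditions are known, but they have a different form. \citet{Herden1989} and \citet{HackBraunGottwald2022} ask for countably many increasing \emph{subsets} that separate the strict comparisons. Seeking a closer analogue of Debreu's theorem, \citet{GornoMonteiro2025} replace each point of the dense set by a \emph{stratum} of alternatives. They prove that a relation is representable if and only if it is strongly acyclic and its transitive closure embeds in a preorder with a countable separating stratification, and they show that the embedding cannot be omitted. All of these conditions postulate a sequence of arbitrary, typically uncountable, sets, and a representation is obtained by adding up indicator functions. This leaves open whether representability can be recognized, as in the complete case, from the way countable sets of alternatives are ranked.

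We show that it cannot. Our main result (Theorem~\ref{theorem:main}) exhibits two partial orders. Both are strict statewise dominance on a vector space of acts. The first has a linear Richter--Peleg representation, and the second has no Richter--Peleg representation of any kind. Yet every countable set of alternatives chosen from either order can be matched by a copy in the other, and the matching can be continued consistently through $\omega_1$ rounds of such choices.

The theorem rules out the two ways in which the classical theory describes representability. The first is by axioms. No family of axioms whose quantifiers range over alternatives and sequences of alternatives characterizes representability, however long or complicated the axioms are (Corollary~\ref{corollary:axioms}). The second is by obstructions. A complete preorder without a utility function always has a subset of size $\aleph_1$ without one. Our nonrepresentable order contains no configuration of that size that does not also occur in the representable one (Corollary~\ref{corollary:configurations}).

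The proof rests on a combinatorial result of independent interest (Theorem~\ref{theorem:antichains}): there is a partial order that is not a countable union of antichains, although every subset of size $\aleph_1$ is. Trees with this property exist under additional set-theoretic hypotheses, but \citet{Todorcevic1983} showed, from a large cardinal, that consistently there are none. Our example needs no additional hypothesis.

The two dominance orders live on very large sets, so one might hope that the difficulty disappears on the domains used in economics. Theorem~\ref{theorem:definable} shows that it takes a different form there. It gives an explicit $F_\sigma$ partial order on a Polish space that is representable in one model of set theory and not in another, although the two models have the same alternatives and rank them in the same way.

Section~\ref{sec:preliminaries} fixes terminology. Section~\ref{sec:axioms} makes precise what a Debreu-type axiom is, and Section~\ref{sec:acts} introduces the two dominance orders. Section~\ref{sec:main} states the theorems, relates them to earlier work, and draws corollaries. Section~\ref{sec:applications} gives two applications, and Section~\ref{sec:discussion} discusses the limits of the results. Proofs are collected in the Appendix.

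\section{Preliminaries}
\label{sec:preliminaries}

We work in ZFC, the usual set theory with the axiom of choice. We write $\N=\{0,1,\ldots\}$ and $\cc=2^{\aleph_0}$. The first uncountable ordinal is $\omega_1$, and $\kappa^+$ is the least cardinal above $\kappa$. The restriction of a sequence $s$ to its first $\gamma$ terms is $s\res\gamma$, and $s\subseteq t$ means that $t$ extends $s$.

The symmetric and asymmetric parts of a binary relation $\succsim$ on $X$ are $\sim$ and $\succ$. A \textit{preorder} is a reflexive and transitive relation. It is a \textit{partial order} if it is also antisymmetric. A \textit{vector order} is a partial order on a real vector space such that $x\succsim y$ implies $\alpha x+z\succsim\alpha y+z$ for all $z$ and all $\alpha>0$. This is the independence axiom.

\begin{definition}[Richter--Peleg representation]
A function $u:X\to\R$ is a \textit{Richter--Peleg representation} of $\succsim$ if $u(x)=u(y)$ whenever $x\sim y$, and $u(x)>u(y)$ whenever $x\succ y$. We call $\succsim$ \textit{representable} if it has one, and we call $Y\subseteq X$ representable if the restriction of $\succsim$ to $Y$ is.
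\end{definition}

A \textit{strict order} is a set $P$ with an irreflexive and transitive relation $<$. We write $P^{\op}$ for the reverse order, and we order a product $P\times Q$ by letting $(y,r)<(x,q)$ when $y<x$ and $r<q$. An \textit{antichain} is a subset containing no pair $y<x$. A \textit{coloring} of $P$ is a map $c$ from $P$ to a countable set such that $y<x$ implies $c(y)\neq c(x)$. We call $P$ \textit{special} if it has a coloring, that is, if it is a countable union of antichains.

The \textit{double} of $P$ is the set $P^{\pm}:=P\times\{0,1\}$ with the partial order
\[
(x,i)\succsim(y,j)\quad\Longleftrightarrow\quad y<x,\ \text{ or }\ x=y\text{ and }i\geq j.
\]
The double of $[0,1]$ is the familiar lexicographic example. The following standard observation connects colorings with utility.

\begin{lemma}
\label{lemma:double}
A strict order $P$ is special if and only if $P^{\pm}$ is representable.
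\end{lemma}

\section{Debreu-type axioms}
\label{sec:axioms}

\subsection{Definition and examples}

Since our aim is an impossibility theorem, we adopt a generous notion of axiom.

\begin{definition}[Debreu-type axiom]
\label{def:axiom}
Start from the statements $x\succsim y$ and $x=y$, where $x$ and $y$ are variables for alternatives. Build formulas by negation, by conjunction and disjunction of arbitrary sets of formulas, and by existential and universal quantification over countable sets of variables, allowing only formulas with countably many free variables. A \textit{Debreu-type axiom} is such a formula with no free variables. For vector orders we also admit every linear equation $\alpha_1x_1+\dots+\alpha_nx_n=0$ as a starting statement.
\end{definition}

In logical terminology these are the sentences of $L_{\infty\omega_1}$.

\begin{example}
\label{example:axioms}
Debreu's density condition is the axiom
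\begin{equation}
\label{eq:debreu}
\exists (z_n)_{n\in\N}\ \forall x,y\ \Big[x\succ y\ \Longrightarrow\ \bigvee_{n\in\N}x\succsim z_n\succsim y\Big].
\end{equation}
The strict and one-sided density conditions of \citet{Peleg1970} and \citet{Ok2002} are also Debreu-type axioms. So are completeness, transitivity, strong acyclicity, countable boundedness, and the usual Archimedean conditions. So is the requirement that some sequence of upper contour sets, or of countable unions and intersections of them, separate all strict comparisons.
\end{example}

\subsection{Indistinguishable relations}

Two relations can be compared through the Ehrenfeucht--Fra\"{\i}ss\'e game of length $\omega_1$ \citep[see][]{Vaananen2011}.

\begin{definition}[Indistinguishability]
\label{def:game}
Let $\succsim_1$ and $\succsim_2$ be relations on $X_1$ and $X_2$. Two players play one round for each $\alpha<\omega_1$. In each round, player I chooses a sequence of alternatives, indexed by $\N$, from one of the two sets. Player II answers with a sequence from the other set, and terms with the same index are paired. Player II wins if the set of all pairs formed during the game is an isomorphism between a subset of $X_1$ and a subset of $X_2$. For vector orders, the isomorphism must also preserve linear equations in both directions. The two relations are \textit{indistinguishable} if player II has a winning strategy.
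\end{definition}

\begin{lemma}
\label{lemma:game}
Indistinguishable relations satisfy the same Debreu-type axioms. Moreover, every subset of either one with at most $\aleph_1$ elements is isomorphic to a subset of the other.
\end{lemma}

For complete preorders, either half of Lemma~\ref{lemma:game} is enough to transfer representability, because of the following classical fact.

\begin{proposition}
\label{proposition:complete}
A complete preorder is representable if and only if it satisfies \eqref{eq:debreu}, and if and only if each subset with at most $\aleph_1$ elements is representable.
\end{proposition}

\section{Dominance orders on acts}
\label{sec:acts}

Consider an agent who observes one signal from a set $\Lambda$ at each countable ordinal date. For definiteness, let $\Lambda$ be the power set of $\cc^+$; only its cardinality matters. A \textit{history} is a sequence of signals of countable ordinal length, and $H$ is the set of histories. A set $D\subseteq H$ is \textit{open} if it contains all extensions of its members, and \textit{dense} if every history has an extension in $D$. The union of a countable chain of histories is a history. Therefore
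\begin{equation}
\label{eq:baire}
\text{a countable intersection of dense open sets is dense and open.}
\end{equation}

An \textit{act} is a real function $a$ on a dense open set of histories such that $a(t)=a(s)$ whenever $s\in\dom a$ and $s\subseteq t$. Its domain consists of the histories at which the payoff has been settled. Thus a settled payoff is never revised, and an unsettled payoff can always still be settled. We identify two acts if they agree wherever both are defined. An act \textit{has a deadline} if, up to this identification, it is defined at all histories of some length $\gamma<\omega_1$.

Let $X_2$ be the vector space of all acts, with pointwise operations, and let $X_1$ be the subspace of acts with a deadline. On $X_i$, for $i=1,2$, define
\[
a\succsim_i b\quad\Longleftrightarrow\quad a=b,\ \text{ or }\ a(s)>b(s)\text{ for all }s\in\dom a\cap\dom b.
\]
An equality or inequality between two acts that holds on a dense set of histories holds wherever both are defined. Hence these relations are well defined, and both are vector orders.

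\section{Main result}
\label{sec:main}

\begin{theorem}
\label{theorem:main}
The vector orders $\succsim_1$ and $\succsim_2$ are indistinguishable. The order $\succsim_1$ has a linear Richter--Peleg representation, whereas $\succsim_2$ has no Richter--Peleg representation.
\end{theorem}

The first two assertions have simple explanations. Countably many acts can always be settled together, and player II treats the histories at which this happens as though they formed a deadline. Acts with a deadline can all be evaluated along one fixed sequence of $\omega_1$ signals. No such sequence settles every act in $X_2$, so this particular utility does not extend. The difficulty is to exclude every other function on $X_2$, with no linearity, continuity or measurability to work with.

\subsection{The role of antichains}
\label{sec:antichains}

We do so by mapping into $X_2$ the double of the following order.

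\begin{theorem}
\label{theorem:antichains}
There is a strict order $W$, of cardinality $2^{\cc}$, that is not special although every subset of $W$ with at most $\aleph_1$ elements is special.
\end{theorem}

The order $W$ is a product of two orders of the same kind, one of them reversed. In each factor, a point comes with countably many \emph{traces}, and these determine countably many antichains that cover everything below the point. Two opposing properties drive the argument.

First, suppose that traces are revealed one at a time, over at most $\omega_1$ dates. Give each point the date by which all of its traces have appeared. Outside a special set, this date increases strictly with the order. A point can also encode any earlier date by a natural number, in such a way that comparable points decode the number identically. In a pair of points, the later one can therefore encode the date of the earlier one, and this code serves as a color. Pairs with equal dates form an antichain because one factor is reversed. So $W$ can be colored as its traces are revealed. Reading signals as traces turns these colorings into acts.

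Second, the first factor is so large that it imitates the real line against any $\cc$ colorings at once. The product of the real line with a nonspecial order is never special. Since the second factor is nonspecial and has only $\cc$ elements, $W$ has no coloring.

\subsection{Definable preferences}
\label{sec:definable}

The same construction can be carried out on a Polish space, that is, a separable and completely metrizable one. Recall that a set is $F_\sigma$ if it is a countable union of closed sets.

\begin{theorem}
\label{theorem:definable}
There is an explicitly defined $F_\sigma$ partial order $\succsim^*$ on a Polish space $X^*$ with the following properties.
\begin{enumerate}[(i)]
\item Every subset of $X^*$ with at most $\aleph_1$ elements is representable. In particular, $\succsim^*$ is representable if the continuum hypothesis holds.
\item There is a forcing extension in which $\succsim^*$ is not representable, and a further extension with the same real numbers in which it is representable.
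\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes that $\succsim^*$ is representable.
\end{theorem}

The two models in (ii) have the same alternatives, the same sequences of alternatives, and the same Borel sets and functions. No criterion phrased only in terms of these objects can therefore be proved to characterize representability of $F_\sigma$ partial orders.

One cannot replace $F_\sigma$ by closed. If a preorder has closed lower contour sets $L(x)$ and $(O_n)$ is a countable base for the topology, then $u(x)=\sum\{2^{-n}\mid O_n\cap L(x)\neq\emptyset\}$ is a Richter--Peleg representation. This construction is well known; compare \citet{Richter1980}.

\subsection{Relation to existing results}
\label{sec:related}

Proving that a class of representable structures has no axioms of a given form is an idea due to \citet{ScottSuppes1958}, who treated finite structures and universal first-order sentences. Theorem~\ref{theorem:main} is a result of this type for a language strong enough to express Debreu's condition. In the Richter--Peleg literature, the closest negative result is Theorem~2 of \citet{GornoMonteiro2025}. It shows that one particular condition, the existence of a countable separating stratification of the given domain, is not necessary.

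The background of Theorem~\ref{theorem:antichains} lies in infinite combinatorics. \citet{ErdosHajnal1968} found an uncountably chromatic graph whose subgraphs of size $\aleph_1$ are all countably chromatic. Their graph has no triangles, so it is not the comparability graph of an order. For trees the question depends on the axioms. Under Martin's axiom and the negation of the continuum hypothesis, Kurepa's tree of well-ordered sets of rationals is an example, by \citet{BMR1970}. On the other hand, \citet{Todorcevic1983} proved it consistent, relative to a supercompact cardinal, that every nonspecial tree has a nonspecial subtree of size $\aleph_1$. This statement is a form of Rado's conjecture. Galvin proposed the corresponding principle for decompositions of arbitrary partial orders into countably many \emph{chains} \citep[see][]{Todorcevic2011}. Theorem~\ref{theorem:antichains} refutes its counterpart for antichains.

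Three ideas in our proofs come from earlier work. Coloring a product by letting the higher coordinate encode the height of the lower one is the device of \citet{Hajnal1985}. Separating the colors that recur unboundedly from those that do not, as in Lemma~\ref{lemma:scheme}, is a standard way of constructing uncountably chromatic graphs \citep[e.g.,][]{HajnalKomjath1984}. The forcing in Lemma~\ref{lemma:forcing} is of the kind used to embed structures into the subsets of $\N$ modulo finite sets \citep[e.g.,][]{BFZ1990}. What is added here is a transitive relation on which the first two arguments can be run together.

\subsection{Corollaries}
\label{sec:corollaries}

\citet{GornoMonteiro2025} call a family of nonempty, pairwise disjoint sets a \textit{stratification} if there are no members $A$ and $A'$, possibly equal, each containing an element strictly preferred to an element of the other. It is \textit{separating} if, whenever $x\succ y$, some member contains an element weakly below $x$ and no element strictly below $y$. A preorder is \textit{separable} if it embeds in a preorder with a countable separating stratification. Their Corollary~1 states that a preorder is representable if and only if it is separable.

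\begin{corollary}
\label{corollary:axioms}
Among partial orders, none of the following properties is equivalent to a family of Debreu-type axioms: representability, separability, and having a countable separating stratification.
\end{corollary}

Thus the move from points to strata, or to increasing sets, is forced. No reformulation can bring these characterizations back to countable sets of alternatives.

\begin{corollary}
\label{corollary:configurations}
There is no family of configurations, each with at most $\aleph_1$ elements, such that a partial order is representable exactly when it contains none of them.
\end{corollary}

For complete preorders such a family exists by Proposition~\ref{proposition:complete}, and the ways in which representability can fail were classified by \citet{Beardon2002}. The lexicographic argument, and its use for intergenerational equity by \citet{BasuMitra2003}, also needs only $\aleph_1$ alternatives. No argument of this kind detects the failure of $\succsim_2$.

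\section{Applications}
\label{sec:applications}

\subsection{Independence and Archimedean axioms}

\citet{Aumann1962} showed that, in finite dimensions, independence and an Archimedean axiom yield a linear Richter--Peleg representation. He also observed that this fails in infinite dimensions, a case studied further by \citet{Kannai1963}. It is natural to look for a stronger Archimedean axiom that restores the result without excluding any order that has a linear representation. No such axiom exists, even if one settles for an ordinal utility as the conclusion.

\begin{corollary}
\label{corollary:aumann}
The vector order $\succsim_2$ satisfies every Debreu-type axiom that holds in all vector orders with a linear Richter--Peleg representation. Nevertheless, it is not representable.
\end{corollary}

\subsection{Preferences over two goods}

Theorem~\ref{theorem:definable} transfers to the simplest commodity space. A relation on $\R^2_+$ is \textit{strongly monotone} if $x\geq y$ and $x\neq y$ imply $x\succ y$.

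\begin{corollary}
\label{corollary:goods}
If ZFC is consistent, there is an explicitly defined, strongly monotone Borel partial order on $\R^2_+$ whose representability is independent of ZFC.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

Our results concern conditions that are both necessary and sufficient. Debreu-type axioms remain useful as sufficient conditions, and so do topological hypotheses such as the one in Section~\ref{sec:definable}. Nor do the results conflict with the characterizations of \citet{Herden1989} and \citet{GornoMonteiro2025}. They explain why those characterizations have to mention uncountable sets.

One may ask whether $\aleph_1$ can be replaced by an arbitrary cardinal in Corollary~\ref{corollary:configurations}. This cannot be proved in ZFC unless strongly compact cardinals are inconsistent. Indeed, let $\kappa$ be strongly compact, and suppose that each $Y\subseteq X$ of size less than $\kappa$ has a representation $u_Y$. Take a fine $\kappa$-complete ultrafilter on the collection of these sets. Since $\kappa>\cc$, each map $Y\mapsto u_Y(x)$ is constant on a set in the ultrafilter, and the constants define a representation on $X$. We do not know whether ZFC proves Corollary~\ref{corollary:configurations} with $\aleph_2$ in place of $\aleph_1$.

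\appendix

\section{Proofs}
\label{appendix:proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:double}]
Suppose $u$ represents $P^{\pm}$. For each $x\in P$ choose a rational $c(x)$ strictly between $u(x,0)$ and $u(x,1)$. If $y<x$, then $c(y)<u(y,1)<u(x,0)<c(x)$, so $c$ is a coloring.

Conversely, let $c:P\to\N$ be a coloring. Put $N(x):=\{c(y)\mid y<x\}$ and
\begin{equation}
\label{eq:utility}
u(x,0):=\sum_{n\in N(x)}2^{-n},\qquad u(x,1):=u(x,0)+2^{-c(x)-1}.
\end{equation}
Then $u(x,1)>u(x,0)$. If $y<x$, then $N(x)\supseteq N(y)\cup\{c(y)\}$ and $c(y)\notin N(y)$. Hence $u(x,0)\geq u(y,0)+2^{-c(y)}>u(y,1)$, and $u$ represents $P^{\pm}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:game}]
Fix a winning strategy for II. Consider a position reached after finitely many rounds in which II follows it, and assign to the free variables of a formula pairs formed so far. We claim that the formula holds of the first components in $X_1$ if and only if it holds of the second components in $X_2$.

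The proof is by induction on the formula, for all such positions at once. For the starting statements the claim holds because the strategy is winning. Negations, conjunctions and disjunctions are immediate. If an existential formula holds on one side, let I play its countably many witnesses in the next round. By the induction hypothesis, the answer of II provides witnesses on the other side. Universal quantifiers are negated existential ones. The claim for the initial position gives the first assertion.

For the second assertion, let I list the given subset over the $\omega_1$ rounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:complete}]
The first equivalence is Debreu's theorem \citep{Debreu1954,Fishburn1970}, and representability passes to subsets. Suppose \eqref{eq:debreu} fails. Choose recursively pairs $x_\alpha\succ y_\alpha$, for $\alpha<\omega_1$, such that no previously chosen point $z$ satisfies $x_\alpha\succsim z\succsim y_\alpha$. Let $Y$ be the set of chosen points. Any countable subset of $Y$ is chosen before some stage $\alpha$. So $Y$ violates \eqref{eq:debreu} and is not representable.
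\end{proof}

The three theorems rely on one construction, which we now describe. Let $\Sigma$ be the countable alphabet
\[
\Sigma:=\{\circ,\ast\}\cup\{(k,m)\in\N^2\mid k\leq m\}.
\]
The \textit{level} of a pair $(k,m)$ is $k$. The symbols $\circ$ and $\ast$ have level $\infty$. For $k\leq m$ and $a,b\in\Sigma$, write $a\mathrel{R_{k,m}}b$ if one of the following holds:
\begin{itemize}
\item $a=\ast$ and $b=(k,m)$;
\item $a$ is a pair $(l,n)$ and $b=(\min\{k,l\},n)$;
\item $a=\circ$ and $b$ has level at least $k$.
\end{itemize}
Checking the three possibilities for $a$ gives the following rules.
\begin{enumerate}
\item[(R1)] If $a\mathrel{R_{l,n}}b$ and $b\mathrel{R_{k,m}}b'$, then $a\mathrel{R_{\min\{k,l\},n}}b'$.
\item[(R2)] If $a\mathrel{R_{k,m}}b$ and one of $a,b$ has level less than $k$, then $a=b$.
\item[(R3)] If $a\mathrel{R_{k,m}}(k,m)$, then $a$ is not a pair of level greater than $m$.
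\end{enumerate}

Let $I$ be a set with a proper filter $\mathcal{F}$. ``For almost all $i$'' means for all $i$ in some member of $\mathcal{F}$. We shall use only the trivial filter $\{I\}$, for which this means for all $i$, and the cofinite filter on $\N$.

Let $U=U(I,\mathcal{F})$ consist of the pairs $x=(z_x,f_x)\in\{0,1\}^{\N}\times\Sigma^I$ such that $f_x$ takes the value $\ast$ somewhere on every member of $\mathcal{F}$. Put $y<x$ if there are $k\leq m$ such that
\begin{gather*}
z_y\res k=z_x\res k,\qquad z_y(k)=0,\qquad z_x(k)=1,\\
f_y(i)\mathrel{R_{k,m}}f_x(i)\ \text{ for almost all }i.
\end{gather*}
We then say that $y<x$ \textit{via} $(k,m)$. This relation is irreflexive. Suppose $w<y$ via $(l,n)$ and $y<x$ via $(k,m)$. Then $k\neq l$, since $z_y(l)=1$ and $z_y(k)=0$. So $z_w$ and $z_x$ first differ at $\min\{k,l\}$, where they take the values $0$ and $1$. By (R1), $w<x$ via $(\min\{k,l\},n)$. Thus $U$ is a strict order.

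Let $\mathcal{C}$ be the collection of subsets of $I$, where two sets are identified if their indicator functions agree at almost all $i$. The \textit{traces} of $x\in U$ are the countably many sets
\[
C_x(k,m):=\{i\in I\mid f_x(i)=(k,m)\}\in\mathcal{C},\qquad k\leq m.
\]
For $C\in\mathcal{C}$ and a finite binary string $\sigma$ of length $|\sigma|$, let $A(C,\sigma)$ be the set of $y\in U$ such that $\sigma\subseteq z_y$ and the following hold for almost all $i$:
\begin{itemize}
\item if $f_y(i)=\ast$, then $i\in C$;
\item if $i\in C$, then $f_y(i)$ is not a pair of level at least $|\sigma|$.
\end{itemize}

\begin{lemma}
\label{lemma:traces}
Let $x,y\in U$.
\begin{enumerate}[(i)]
\item If $y<x$ and $z_x\res(k+1)=z_y\res(k+1)$, then $C_x(k,m)=C_y(k,m)$ for all $m\geq k$.
\item Each set $A(C,\sigma)$ is an antichain.
\item If $y<x$ via $(k,m)$, then $y\in A\big(C_x(k,m),\,z_y\res(m+1)\big)$.
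\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $y<x$ via some $(l,n)$ with $l>k$, so (R2) applies.

For (ii), suppose $x,y\in A(C,\sigma)$ and $y<x$ via $(k,m)$. Both $z_x$ and $z_y$ extend $\sigma$, so $k\geq|\sigma|$. Since $y\in U$, we can choose $i$ with $f_y(i)=\ast$ at which the finitely many relevant ``almost all'' statements hold. Then $i\in C$ and $f_x(i)=(k,m)$, contrary to $x\in A(C,\sigma)$.

In (iii), the first requirement follows from the definition of $R_{k,m}$ and the second from (R3).
\end{proof}

Given a sequence $s$ of elements of $\mathcal{C}$, of length at most $\omega_1$, let $U[s]$ be the set of points of $U$ all of whose traces occur in $s$. The next lemma colors the product as traces are revealed.

\begin{lemma}
\label{lemma:online}
One can assign to each such sequence $s$ a coloring $c_s:U[s]\times U[s]^{\op}\to\N$ so that $c_t$ extends $c_s$ whenever $s\subseteq t$. In particular, every subset of $U\times U^{\op}$ with at most $\aleph_1$ elements is special.
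\end{lemma}

\begin{proof}
Fix an enumeration of the pairs $k\leq m$. For each $\alpha<\omega_1$, fix an injection $e_\alpha:\{\xi\mid\xi\leq\alpha\}\to\N$. For $x\in U[s]$, let $p_x(k,m)$ be the least $\alpha$ with $s(\alpha)=C_x(k,m)$, and put
\[
\delta_x:=\sup_{k\leq m}\big(p_x(k,m)+1\big).
\]
This is a countable ordinal, no greater than the length of $s$.

\textbf{Step 1.} \emph{Codes.} For $\xi<\delta_x$, take the first pair $(k,m)$ with $\xi\leq p_x(k,m)$, and define
\[
\nu_x(\xi):=\big(k,\ m,\ z_x\res(k+1),\ e_{p_x(k,m)}(\xi)\big).
\]
These codes range over a fixed countable set. We claim that, for comparable $x,y\in U[s]$,
\begin{equation}
\label{eq:codes}
\nu_x(\xi)=\nu_y(\eta)\quad\Longrightarrow\quad\xi=\eta.
\end{equation}
Indeed, equality of the first three entries gives $C_x(k,m)=C_y(k,m)$ by Lemma~\ref{lemma:traces}(i). Hence $p_x(k,m)=p_y(k,m)$, and the fourth entries are values of the same injection.

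\textbf{Step 2.} \emph{Old and new points.} Call $x\in U[s]$ \textit{old} if $x\in A(s(\xi),\sigma)$ for some $\xi<\delta_x$ and some $\sigma$, and \textit{new} otherwise. For old $x$, take the least such $\xi$ and then the shortest such $\sigma$, and put $d(x):=(\nu_x(\xi),\sigma)$. Comparable old points have different values of $d$, since otherwise \eqref{eq:codes} would place them in the same antichain $A(s(\xi),\sigma)$. Moreover, for $x,y\in U[s]$,
\begin{equation}
\label{eq:dates}
y<x\ \text{ and }\ y\text{ new}\quad\Longrightarrow\quad\delta_y<\delta_x.
\end{equation}
To see this, let $y<x$ via $(k,m)$ and let $\xi:=p_x(k,m)$. By Lemma~\ref{lemma:traces}(iii), $y\in A(s(\xi),\sigma)$ for some $\sigma$. Since $y$ is new, $\delta_y\leq\xi<\delta_x$.

\textbf{Step 3.} \emph{The coloring.} Define
\[
c_s(x,q):=
\begin{cases}
(1,d(x)) & x\text{ old},\\
(2,d(q)) & x\text{ new and }q\text{ old},\\
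(3,\nu_q(\delta_x)) & x,q\text{ new and }\delta_x<\delta_q,\\
(4,\nu_x(\delta_q)) & x,q\text{ new and }\delta_q<\delta_x,\\
(5,0) & x,q\text{ new and }\delta_x=\delta_q.
\end{cases}
\]
The possible values form a countable set independent of $s$, which we identify with $\N$. Suppose that $y<x$, $q<r$ and $c_s(y,r)=c_s(x,q)$. The first two cases are excluded by Step~2. In the other cases all four points are new, so \eqref{eq:dates} gives $\delta_y<\delta_x$ and $\delta_q<\delta_r$. By \eqref{eq:codes}, the third case would give $\delta_y=\delta_x$, and the fourth would give $\delta_r=\delta_q$. The fifth would give $\delta_r=\delta_y<\delta_x=\delta_q<\delta_r$. Each is a contradiction, so $c_s$ is a coloring.

Everything used to define $c_s(x,q)$ depends on $s$ only through $s\res\max\{\delta_x,\delta_q\}$, and is unchanged when $s$ is extended. Finally, a set of at most $\aleph_1$ pairs involves at most $\aleph_1$ traces, and these can be listed in a single sequence $s$.
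\end{proof}

We turn to the lower bound. For an infinite cardinal $\kappa$, give $I=\kappa^+$ the trivial filter. Let $U_\kappa$ be the set of $x\in U(I,\{I\})$ such that $f_x(i)\neq\circ$ for at most $\kappa$ indices $i$. Then $|U_\kappa|=2^\kappa$. Extending each $f_x$ by the symbol $\circ$ identifies $U_{\aleph_0}$ with a suborder of $U_\kappa$. We write $<_{\mathrm{lex}}$ for the lexicographic order on $\{0,1\}^{\N}$. The next lemma is the sense in which $U_\kappa$ imitates the real line.

\begin{lemma}
\label{lemma:scheme}
Let $\mathcal{S}$ be a family of at most $\kappa$ subsets of $U_\kappa$. There are points $x^z\in U_\kappa$, for $z\in\{0,1\}^{\N}$, with the following property: if $z<_{\mathrm{lex}}z'$ and $x^z\in S\in\mathcal{S}$, then some $y\in S$ satisfies $y<x^{z'}$.
\end{lemma}

\begin{proof}
We repeatedly use the fact that a subset of $\kappa^+$ with at most $\kappa$ elements is bounded. For $y\in U_\kappa$ and $k\in\N$, the \textit{$k$-head} of $y$ is the restriction of $f_y$ to the indices where its value has level less than $k$. The \textit{$k$-tail} of $y$ is the set of all other indices $i$ with $f_y(i)\neq\circ$.

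By recursion on finite binary strings $\sigma$, we define ordinals $\beta_\sigma<\kappa^+$ and partial functions $g_\sigma$ from $\kappa^+$ to $\Sigma$. Each $g_\sigma$ will have a domain of size at most $\kappa$ and values of level less than $|\sigma|$. Start with $g_\emptyset:=\emptyset$.

Suppose $g_\sigma$ is given, and let $k:=|\sigma|$. For $\gamma<\kappa^+$, call $y\in U_\kappa$ \textit{$(\sigma,\gamma)$-admissible} if $z_y$ extends $\sigma0$, the $k$-head of $y$ is $g_\sigma$, and the $k$-tail of $y$ lies in $[\gamma,\kappa^+)$. Call $S\in\mathcal{S}$ \textit{persistent at $\sigma$} if it contains a $(\sigma,\gamma)$-admissible point for every $\gamma<\kappa^+$. Admissibility becomes more demanding as $\gamma$ grows, and $|\mathcal{S}|\leq\kappa$. So we can choose $\beta_\sigma$ such that
\begin{equation}
\label{eq:persistent}
\text{every $S\in\mathcal{S}$ containing a $(\sigma,\beta_\sigma)$-admissible point is persistent at $\sigma$.}
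\end{equation}
We also take $\beta_\sigma$ above every element of $\dom g_\sigma$, and above $\beta_\tau$ for each proper initial segment $\tau$ of $\sigma$.

Go through the persistent sets $S$ in a well-ordering, and choose for each a $(\sigma,\beta_\sigma)$-admissible point $y_{\sigma,S}\in S$ whose $k$-tail lies above the $k$-tails chosen before. Persistence makes this possible. The chosen tails are pairwise disjoint and are disjoint from $\dom g_\sigma$. Put $g_{\sigma0}:=g_\sigma$. Let $g_{\sigma1}$ extend $g_\sigma$ to the union of the chosen tails as follows: for $i$ in the $k$-tail of $y=y_{\sigma,S}$,
\[
g_{\sigma1}(i):=
\begin{cases}
(k,k) & f_y(i)=\ast,\\
(k,n) & f_y(i)=(l,n).
\end{cases}
\]
In the second case $k\leq l\leq n$, so $(k,n)\in\Sigma$. This completes the recursion.

Choose $j<\kappa^+$ above all the $\beta_\sigma$. For $z\in\{0,1\}^{\N}$, let $x^z:=(z,f^z)$, where $f^z$ extends $\bigcup_k g_{z\res k}$, takes the value $\ast$ at $j$, and takes the value $\circ$ elsewhere. Then $x^z\in U_\kappa$. The values added at a string $\tau$ have level $|\tau|$ and occupy indices at least $\beta_\tau$. Hence the $k$-head of $x^z$ is $g_{z\res k}$, and its $k$-tail lies in $[\beta_{z\res k},\kappa^+)$.

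Now let $z$ extend $\sigma0$, let $z'$ extend $\sigma1$, and suppose $x^z\in S\in\mathcal{S}$. Then $x^z$ is $(\sigma,\beta_\sigma)$-admissible, so $S$ is persistent at $\sigma$ by \eqref{eq:persistent}. We check that $y:=y_{\sigma,S}$ satisfies $y<x^{z'}$ via $(k,k)$, where $k=|\sigma|$. The condition on $z_y$ holds because $z_y$ extends $\sigma0$. For an index $i$ there are three cases.
\begin{itemize}
\item If $i\in\dom g_\sigma$, then $f_y(i)=f^{z'}(i)$ is a pair of level less than $k$.
\item If $i$ is in the $k$-tail of $y$, then $f^{z'}(i)=g_{\sigma1}(i)$ is given by the display above.
\item Otherwise $f_y(i)=\circ$, and $f^{z'}(i)$ has level at least $k$ because $i\notin\dom g_\sigma$.
\end{itemize}
In each case $f_y(i)\mathrel{R_{k,k}}f^{z'}(i)$.
\end{proof}

\begin{lemma}
\label{lemma:product}
The order $U_{\aleph_0}$ is not special. If $Q$ is a nonspecial strict order and $|Q|\leq\kappa$, then $U_\kappa\times Q$ is not special.
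\end{lemma}

\begin{proof}
Suppose $U_{\aleph_0}$ is covered by a countable family $\mathcal{S}$ of antichains, and apply Lemma~\ref{lemma:scheme}. Some $S\in\mathcal{S}$ contains two points $x^z$ and $x^{z'}$ with $z<_{\mathrm{lex}}z'$. Then $S$ also contains a point below $x^{z'}$, a contradiction.

Next suppose $c:U_\kappa\times Q\to\N$ is a coloring. Apply Lemma~\ref{lemma:scheme} to the sets
\[
S_{q,n}:=\{x\in U_\kappa\mid c(x,q)=n\},\qquad q\in Q,\ n\in\N.
\]
For each $q$, the map $z\mapsto c(x^z,q)$ is not injective. So there are $n_q\in\N$, a string $\sigma_q$, and sequences $\zeta_q\supseteq\sigma_q0$ and $\zeta'_q\supseteq\sigma_q1$ such that
\[
c(x^{\zeta_q},q)=c(x^{\zeta'_q},q)=n_q.
\]
The map $q\mapsto(n_q,\sigma_q)$ has countable range and $Q$ is not special. Hence it takes the same value $(n,\sigma)$ at two points $r<q$. Then $\zeta_r<_{\mathrm{lex}}\zeta'_q$ and $x^{\zeta_r}\in S_{r,n}$, so some $y\in S_{r,n}$ satisfies $y<x^{\zeta'_q}$. The points $(y,r)<(x^{\zeta'_q},q)$ both have color $n$, a contradiction.
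\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:antichains}]
Let $W:=U_{\cc}\times U_{\aleph_0}^{\op}$, which has cardinality $2^{\cc}$. By Lemma~\ref{lemma:product}, the second factor is not special. It has cardinality $\cc$, so the same lemma shows that $W$ is not special. On the other hand, $W$ is a suborder of $U\times U^{\op}$, where $U$ is built on $I=\cc^+$ with the trivial filter. By Lemma~\ref{lemma:online}, its subsets with at most $\aleph_1$ elements are special.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
\emph{$\succsim_1$ has a linear representation.} Fix a sequence $\bar s$ of $\omega_1$ signals. For $a\in X_1$, let $u(a):=a(\bar s\res\gamma)$ for any sufficiently large $\gamma<\omega_1$. This is well defined and linear, and $a\succ_1b$ implies $u(a)>u(b)$.

\emph{$\succsim_2$ has no representation.} Let $W$ and $U$ be as in the preceding proof. Here $\mathcal{C}$ is the power set of $\cc^+$, which is $\Lambda$, so Lemma~\ref{lemma:online} applies to every history $s$. Put $W_s:=W\cap(U[s]\times U[s])$. For $w\in W$ and $n\in\N$, let
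\begin{align*}
D_w&:=\{s\in H\mid w\in W_s\},\\
E_{w,n}&:=\{s\in H\mid c_s(v)=n\text{ for some }v\in W_s\text{ with }v<w\}.
\end{align*}
The set $D_w$ is open. It is dense because the countably many traces of the coordinates of $w$ can be appended to any history. The set $E_{w,n}$ is open because the colorings extend one another. Let $G_{w,n}$ consist of the histories that either lie in $E_{w,n}$ or have no extension in it. This set is dense and open, and on it the indicator of $E_{w,n}$ does not change under extension.

By \eqref{eq:baire}, $D'_w:=D_w\cap\bigcap_nG_{w,n}$ is dense and open. The formulas
\[
a_{w,0}(s):=\sum_{n\in\N}2^{-n}\mathbf{1}_{E_{w,n}}(s),\qquad a_{w,1}(s):=a_{w,0}(s)+2^{-c_s(w)-1}
\]
therefore define acts with domain $D'_w$. For fixed $s$, these are the formulas \eqref{eq:utility} for the coloring $c_s$ of $W_s$. So if $(w,i)\succ(v,j)$ in $W^{\pm}$, then $a_{w,i}(s)>a_{v,j}(s)$ for all $s\in D'_w\cap D'_v$, that is, $a_{w,i}\succ_2a_{v,j}$. If $u$ represented $\succsim_2$, then $(w,i)\mapsto u(a_{w,i})$ would represent $W^{\pm}$. This contradicts Lemma~\ref{lemma:double} and Theorem~\ref{theorem:antichains}.

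\emph{The two orders are indistinguishable.} Call $B\subseteq H$ a \textit{front} if no member of $B$ extends another and the extensions of members of $B$ form a dense set. The set $\Lambda^\gamma$ of histories of length $\gamma$ is a front. A real function $g$ on a front $B$ defines an act $[g]$, which takes the value $g(s)$ at all extensions of $s\in B$. The map $g\mapsto[g]$ is linear and injective, and $[g]\succ_2[h]$ if and only if $g>h$ throughout $B$.

A \textit{$\gamma$-match} is a bijection $\phi$ from $\Lambda^\gamma$ onto a front. It induces a linear order isomorphism
\[
F_\phi:[g]\longmapsto[g\circ\phi^{-1}],\qquad g:\Lambda^\gamma\to\R,
\]
from a subspace of $X_1$ onto a subspace of $X_2$. The domain of $F_\phi$ contains every act defined throughout $\Lambda^\gamma$. Its range contains every act defined throughout the range of $\phi$. For $\gamma\leq\gamma'$, a $\gamma'$-match $\phi'$ \textit{refines} $\phi$ if $\phi(s\res\gamma)\subseteq\phi'(s)$ for all $s\in\Lambda^{\gamma'}$. In that case $F_{\phi'}$ extends $F_\phi$, since both send $[g]$ to an act with value $g(s\res\gamma)$ at $\phi'(s)$. We need two facts about matches.

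\textbf{Successor step.} \emph{If $\phi$ is a $\gamma$-match and $D$ is dense and open, then some $(\gamma+1)$-match refines $\phi$ and has its range in $D$.}

For each $s\in\Lambda^\gamma$, choose a maximal set $B_s$ of pairwise incomparable histories among the members of $D$ that properly extend $\phi(s)$. By density and maximality, every extension of $\phi(s)$ can be extended further so as to extend a member of $B_s$. In particular, $B_s$ contains an extension of each one-step extension of $\phi(s)$. Hence $|\Lambda|\leq|B_s|\leq|H|$, and $|H|=|\Lambda|$ because $|\Lambda|^{\aleph_0}=|\Lambda|\geq\aleph_1$. Let $\phi'$ map the one-step extensions of $s$ bijectively onto $B_s$, for every $s$. Its range $\bigcup_sB_s$ is a front contained in $D$, and $\phi'$ refines $\phi$.

\textbf{Limit step.} \emph{Let $\beta<\omega_1$ be a limit ordinal. For $\gamma<\beta$, let $\phi_\gamma$ be a $\gamma$-match refining all the earlier ones. Then some $\beta$-match refines every $\phi_\gamma$.}

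For $s\in\Lambda^\beta$, put $\phi_\beta(s):=\bigcup_{\gamma<\beta}\phi_\gamma(s\res\gamma)$. This is the union of a countable chain of histories, hence a history. Distinct elements of $\Lambda^\beta$ differ before some $\gamma<\beta$, so their images are incomparable. By \eqref{eq:baire}, every history has an extension $t$ such that, for each $\gamma<\beta$, there is $s_\gamma\in\Lambda^\gamma$ with $\phi_\gamma(s_\gamma)\subseteq t$. This $s_\gamma$ is unique, so refinement gives $s_\gamma=s_{\gamma'}\res\gamma$ for $\gamma<\gamma'$. Then $\phi_\beta(\bigcup_\gamma s_\gamma)\subseteq t$. Hence the range of $\phi_\beta$ is a front.

Player II builds a refining sequence of $\gamma$-matches $\phi_\gamma$, starting from $\phi_0(\emptyset)=\emptyset$ and adding countably many terms in each round. At the start of a round, if the sequence has no last term, she supplies one by the limit step. If player I chooses acts in $X_2$, she takes a successor step with $D$ the intersection of their domains, which is dense and open by \eqref{eq:baire}. If he chooses acts in $X_1$, she takes successor steps with $D=H$, and limit steps, until $\gamma$ exceeds all their deadlines. In either case the chosen acts lie in the range or the domain of the latest $F_{\phi_\gamma}$, and she answers with their counterparts. All pairs formed in the game belong to the union of an increasing chain of linear order isomorphisms, so she wins.
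\end{proof}

The proof of Theorem~\ref{theorem:definable} uses forcing, for which we refer to \citet{Kunen1980}. A forcing is \textit{$\sigma$-centered} if it is a countable union of sets in each of which any finitely many conditions have a common extension.

\begin{lemma}
\label{lemma:preservation}
A nonspecial strict order $P$ remains nonspecial after $\sigma$-centered forcing.
\end{lemma}

\begin{proof}
Suppose a condition $p$ forces that $\dot c:P\to\N$ is a coloring. For each $x\in P$, choose an extension $p_x$ of $p$ that forces $\dot c(x)=n_x$ for some $n_x\in\N$. Let $m_x$ be the index of a centered set containing $p_x$. If $y<x$ and $m_y=m_x$, then $p_y$ and $p_x$ have a common extension, so $n_y\neq n_x$. Hence $x\mapsto(m_x,n_x)$ is a coloring in the ground model.
\end{proof}

\begin{lemma}
\label{lemma:forcing}
Let $I$ be nonempty and let $\mathcal{G}\subseteq\Sigma^I$ have at most $\cc$ elements. Some $\sigma$-centered forcing adds a map $f\mapsto\hat f$ from $\mathcal{G}$ to $\Sigma^{\N}$ such that, for all $f,g\in\mathcal{G}$:
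\begin{enumerate}[(i)]
\item for all but finitely many $n$, there is $i\in I$ with $\hat f(n)=f(i)$ and $\hat g(n)=g(i)$;
\item each value of $f$ is taken infinitely often by $\hat f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition is a triple $(F,N,h)$, where $F\subseteq\mathcal{G}$ is finite, $N\in\N$, and $h$ assigns to each $f\in F$ a word $h(f)\in\Sigma^N$. A condition $(F',N',h')$ extends it if $F'\supseteq F$, $N'\geq N$, $h'(f)\supseteq h(f)$ for all $f\in F$, and the following holds: for each $n$ with $N\leq n<N'$ there is $i\in I$ such that $h'(f)(n)=f(i)$ for all $f\in F$. This relation is transitive.

Any $f$ can be added to a condition, with an arbitrary word of length $N$. For any $i\in I$, any condition can be lengthened by appending $f(i)$ to each word $h(f)$. So the words attached to $f$ in a generic filter have a union $\hat f\in\Sigma^{\N}$, and (ii) holds by genericity. If $(F,N,h)$ is in the filter and $f,g\in F$, then the conclusion of (i) holds for all $n\geq N$.

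To see that the forcing is $\sigma$-centered, fix an injection $f\mapsto r_f$ of $\mathcal{G}$ into $\{0,1\}^{\N}$. For each condition $(F,N,h)$ there are $d\in\N$ and $T:\{0,1\}^d\to\Sigma^N$ such that $h(f)=T(r_f\res d)$ for all $f\in F$. There are countably many triples $(N,d,T)$. Finitely many conditions with the same triple have the same $N$ and agree where they overlap, so their union extends them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:definable}]
Let $U^*$ be the order $U(\N,\mathcal{F})$ for the cofinite filter $\mathcal{F}$. Give $\Sigma$ the discrete topology. Then $U^*$ consists of the $(z,f)$ for which $f$ takes the value $\ast$ infinitely often. This is a $G_\delta$ subset of $\{0,1\}^{\N}\times\Sigma^{\N}$, hence a Polish space. Its order is $F_\sigma$, because the defining condition is closed once $k$, $m$ and a bound on the exceptional indices are fixed. Put $W^*:=U^*\times(U^*)^{\op}$, and let $(X^*,\succsim^*)$ be the double of $W^*$. Then $X^*$ is Polish and $\succsim^*$ is $F_\sigma$. Part (i) follows from Lemmas~\ref{lemma:online} and~\ref{lemma:double}.

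For (ii), first pass to a forcing extension $V$ satisfying the continuum hypothesis. Let $Q$ be $U_{\aleph_0}^{\op}$ as computed in $V$. It has size $\aleph_1$, and it is not special by Lemma~\ref{lemma:product}.

Let $V_1$ be obtained by adding $(2^{\aleph_1})^V$ Cohen reals to $V$. We use three standard facts about this extension. It preserves cardinals and satisfies $2^{\aleph_0}=2^{\aleph_1}$. Every function from $Q$ to $\N$ in $V_1$ lies in the extension generated by a ground-model set of at most $\aleph_1$ of the Cohen coordinates. The forcing that adds $\aleph_1$ Cohen reals is $\sigma$-centered. By Lemma~\ref{lemma:preservation}, it follows that $Q$ is not special in $V_1$.

Work in $V_1$, and let $P:=U_{\aleph_1}\times Q$. This order is not special, by Lemma~\ref{lemma:product}. As before, we regard $Q^{\op}$ as a suborder of $U_{\aleph_1}$. The family $\mathcal{G}:=\{f_x\mid x\in U_{\aleph_1}\}$ has size $2^{\aleph_1}=\cc$. Let $V_2$ be the extension of $V_1$ given by Lemma~\ref{lemma:forcing}. By Lemma~\ref{lemma:preservation}, $P$ is not special in $V_2$.

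For $x\in(U_{\aleph_1})^{V_1}$, put $\hat x:=(z_x,\hat f_x)$. Part (ii) of Lemma~\ref{lemma:forcing} gives $\hat x\in U^*$ in $V_2$. Part (i) shows that $y<x$ via $(k,m)$ implies $\hat y<\hat x$ via $(k,m)$. So $(x,q)\mapsto(\hat x,\hat q)$ maps $P$ into $W^*$ and preserves $<$. A coloring of $W^*$ would pull back to a coloring of $P$. Hence, in $V_2$, $W^*$ is not special and $\succsim^*$ is not representable.

Finally, collapse the continuum of $V_2$ to $\aleph_1$ with countable conditions. This adds no real numbers and makes the continuum hypothesis true, so $\succsim^*$ becomes representable by (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:axioms}]
By Theorem~\ref{theorem:main} and Lemma~\ref{lemma:game}, it suffices to show that $\succsim_1$ has all three properties and $\succsim_2$ has none. For a preorder, a countable separating stratification implies separability, which is equivalent to representability \citep[Corollary~1]{GornoMonteiro2025}. So $\succsim_2$ has none of them.

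Let $u$ be the representation of $\succsim_1$ constructed above. Its level sets $u^{-1}(q)$, for rational $q$, form a countable stratification. Given $a\succ_1b$, choose a rational $q$ with $u(b)<q<u(a)$. Subtracting the constant $u(a)-q$ from $a$ gives an element of $u^{-1}(q)$ below $a$, and no element of $u^{-1}(q)$ is below $b$. So the stratification is separating.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corollary:configurations} and~\ref{corollary:aumann}]
By Theorem~\ref{theorem:main} and Lemma~\ref{lemma:game}, every configuration with at most $\aleph_1$ elements that occurs in $\succsim_2$ also occurs in $\succsim_1$. Likewise, every Debreu-type axiom satisfied by $\succsim_1$ is satisfied by $\succsim_2$. Both corollaries follow, since $\succsim_1$ has a linear representation and $\succsim_2$ has no representation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:goods}]
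Use an explicit Borel injection to identify $X^*$ with a Borel subset of the segment $\{x\in\R^2_+\mid x_1+x_2=1\}$. Put $x\succsim y$ if $x=y$, or $x_1+x_2>y_1+y_2$, or $x,y\in X^*$ and $x\succsim^*y$. This is a strongly monotone Borel partial order, and any representation of it restricts to a representation of $\succsim^*$.

Conversely, let $u^*$ represent $\succsim^*$. We may assume that its values lie in $(0,1)$. Define $u(x)$ to be $x_1+x_2$ below the segment, $x_1+x_2+1$ above it, $1+u^*(x)$ on $X^*$, and $1$ on the rest of the segment. Then $u$ represents $\succsim$. So $\succsim$ is representable if and only if $\succsim^*$ is, and Theorem~\ref{theorem:definable} applies.
\end{proof}

\end{document}
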